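# Perfect collapse and revival of entanglement between mismatched qubits coupled to a spin coherent state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study qubits coupled to a composite spin of $N$ spin-1/2 particles in a spin coherent state, or to a field mode in a coherent state. Entanglement between two resonant qubits is known to collapse and then revive in part, and a mismatch in their couplings has been regarded as an error. We prove that the mismatch can be used to make the revival perfect. For any nonzero mismatch, an explicit static detuning of one qubit makes a suitable Bell state collapse to a separable state and return with concurrence $1-O(1/N)$. For the resonant states studied previously, the limiting revival is below $0.551$. The construction works for the field mode and for every spin coherent state other than the poles. It extends to GHZ states of three or more qubits with arbitrary couplings. We also derive the height and shape of the revivals for general parameters, prove a converse for two qubits, and quantify the effect of coupling errors.

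## I. INTRODUCTION

The exchange of excitations between qubits and a common mode underlies cavity QED, circuit QED and trapped-ion physics. Its standard description is the Jaynes-Cummings model and its multi-qubit extension [1]. With a coherent field, the Rabi oscillations collapse and revive [2]. This happens because the state splits into branches, each pairing a qubit state with a rotating field state [3,4]. Jarvis *et al.* showed that entanglement between qubits collapses and revives too, for initial states in a 'basin of attraction' [5].

Dooley *et al.* replaced the field by a composite spin [6]. Bahari *et al.* then found numerically that two qubits coupled to such a spin show a partial revival of entanglement, which is weakened by averaging over a coupling mismatch [7]. Later work treated frequency errors [8] and the exact dynamics of related central spin models [9].

The revivals are incomplete because the Rabi frequency is not linear in the excitation number, so the branches spread. The resulting factor $(1+\pi^2k^2)^{-1/4}$ at the $k$th revival is well known for one qubit and a field [2]. Related second-order approximations exist for two qubits [10,11]. Known remedies include intensity-dependent couplings [12], echo pulses [13], and detuning every qubit so far that energy exchange stops.

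In this work we keep the Hamiltonian of Ref. [7], with no pulses and with one qubit exactly on resonance, and make the spreading caused by one qubit cancel that caused by the other. The closest earlier idea we know is due to Elliott, Joo and Ginossar, who use a second qubit to cancel the Kerr nonlinearity of a cavity [14]. Their qubits are dispersively coupled and stay in their ground states. Here the qubits undergo Rabi oscillations, and the cancellation holds in both branches of an entangled state at once. Our main result is Result 3, and Result 4 is its converse.

## II. QUBITS-FIELD AND QUBITS-COMPOSITE SPIN SYSTEMS

We set $\hbar=1$ and call the field mode or composite spin the *bus*. For $M$ qubits with couplings $\lambda_i>0$, both models of Ref. [7] take the form

$$
H=\omega\hat n+\frac12\sum_i\Omega_i\sigma_i^z+\sum_i\lambda_i\,(b^\dagger\sigma_i^-+b\,\sigma_i^+),\qquad
b^\dagger|n\rangle=\sqrt{(n+1)(1-\kappa n/N)}\,|n+1\rangle . \tag{1}
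$$

The bus starts in $|\Phi\rangle=\sum_n\sqrt{P_n}\,|n\rangle$. Any initial phase can be removed by rotating all systems about $z$.

- For the composite spin, $\kappa=1$, the $|n\rangle$ are Dicke states and $b^\dagger=J^+/\sqrt N$. The law $P_n$ is binomial with $N$ trials and probability $p\in(0,1)$. In the notation of Ref. [7], $p=|\zeta|^2/(N+|\zeta|^2)$.
- For the field, $\kappa=0$ and $P_n$ is Poissonian with mean $\bar n$. We put $N=\bar n$ and $p=1$.

Define $u(x)=x(1-\kappa x)$, $u=u(p)$ and $c=u'(p)=1-2\kappa p$. In both cases $\nu=n-Np$ has mean zero and variance $Nu$. We measure detunings and times by

$$
\Omega_i-\omega=2\sqrt N\,d_i,\qquad t=\sqrt N\,\tau ,
$$

so the detunings are comparable to the Rabi frequencies. Limits are taken as $N\to\infty$ with $M,p,\lambda_i,d_i$ fixed, and implied constants may depend on these parameters.

Let $Z=\frac12\sum_i\sigma_i^z$. The operator $K=\hat n+Z$ is conserved. We work in the frame rotating with $\omega K$, which does not affect entanglement.

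The semiclassical Hamiltonian of qubit $i$ is $d_i\sigma_i^z+\lambda_i\sqrt{u(x)}\,\sigma_i^x$, with eigenvalues $\pm R_i(x)$, where $R_i(x)=\sqrt{d_i^2+\lambda_i^2u(x)}$. Let $|\pm_i\rangle$ be its eigenvectors at $x=p$, and put

$$
y_i=\frac{\lambda_i\sqrt u}{R_i(p)}\in(0,1],\qquad f(y)=(1-c^2)\,y+c^2y^3 . \tag{2}
$$

Resonance corresponds to $y_i=1$. The function $f$ increases strictly from $f(0)=0$ to $f(1)=1$.

For a string of signs $s=(s_1,\dots,s_M)$, let $|s\rangle=\bigotimes_i|s_i\rangle$ and $\epsilon_s(x)=\sum_is_iR_i(x)$. Differentiating at $x=p$ and using $4\kappa u=1-c^2$ gives

$$
\epsilon_s'=\frac{cA_s}{2\sqrt u},\quad \epsilon_s''=-\frac{D_s}{4u^{3/2}},\qquad
A_s=\sum_is_i\lambda_iy_i,\quad D_s=\sum_is_i\lambda_if(y_i). \tag{3}
$$

We call $s$ *simple* if no other string has the same energy $\epsilon_s(p)$. In that case $-s$ is simple as well.

The next statement is a version of the branch approximation [3,4,10] with a proved error bound, for unequal and detuned qubits.

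**Result 1.** *If $s$ is simple, then for all large $N$ and all $\tau\ge0$,*

$$
\Big\|\,e^{-iHt}|s\rangle|\Phi\rangle-e^{-i\theta_s}|s(\tau)\rangle|\Phi_s(\tau)\rangle\Big\|=O\Big(\frac{1+\tau}{\sqrt N}\Big), \tag{4}
$$

*where $\theta_s$ is real and*

$$
|s(\tau)\rangle=e^{-i\tau\epsilon_s'Z}|s\rangle,\qquad
|\Phi_s(\tau)\rangle=\sum_n\sqrt{P_n}\,e^{-i\tau(\epsilon_s'\nu+\epsilon_s''\nu^2/2N)}|n\rangle .
$$

*The bound is uniform under small changes of the $\lambda_i$ and $d_i$.*

*Proof.* We first show that, with $P_n=0$ outside its range,

$$
\sum_n\big(\sqrt{P_{n-1}}-\sqrt{P_n}\big)^2\le\frac1{Nu}. \tag{5}
$$

For the field this follows from $P_{n-1}/P_n=n/N$ and $|\sqrt r-1|\le|r-1|$. For the spin, let $P^+$ be binomial with $N+1$ trials. Then

$$
\frac{P_{n-1}}{P_n^+}=\frac{n}{(N+1)p},\qquad \frac{P_n}{P_n^+}=\frac{N+1-n}{(N+1)(1-p)} .
$$

Under $P^+$ these ratios have mean 1, and their standard deviations add up to $[(N+1)u]^{-1/2}$. The same inequality for $\sqrt r$ and the triangle inequality give (5).

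Within an eigenspace of $K$, the qubit configuration determines $n$, so we may identify the eigenspace with a subspace of the qubit space. Let $v_K$ be the component of $|\psi\rangle|\Phi\rangle$ in it, where $\psi$ is any normalized qubit state, and let $w_K=\sqrt{P_{K+M/2}}$. Each configuration shifts the index of $P$ by at most $M$, so (5) gives

$$
\sum_K\big\|v_K-w_K|\psi\rangle\big\|^2\le\frac{M^2}{Nu}. \tag{6}
$$

Put $x=K/N$, $\xi=x-p$ and $\eta=1/N$. Under either of the weights $\|v_K\|^2$ and $w_K^2$, the $j$th moment of $|\xi|$ is $O(N^{-j/2})$. In particular, the eigenspaces outside any fixed window $|\xi|\le r_0$ have total weight $O(1/N)$.

Inside a small window all $2^M$ configurations occur, and $H$ acts as $\sqrt N\,h(x,\eta)$, where

$$
h(x,\eta)=\sum_i\big[d_i\sigma_i^z+\lambda_i\sigma_i^x\,g(x-\eta Z_i',\eta)\big],\qquad
g(x,\eta)=\sqrt{\big(x+\tfrac\eta2\big)\big(1-\kappa x+\tfrac{\kappa\eta}2\big)}, \tag{7}
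$$

and $Z_i'=Z-\sigma_i^z/2$. This is exact, since the transition $|g_i,n+1\rangle\leftrightarrow|e_i,n\rangle$ has $K=n+\frac12+Z_i'$.

The matrix $h$ is analytic near $(p,0)$, and $\epsilon_s(p)$ is a simple eigenvalue of $h(p,0)$. By analytic perturbation theory [15], it continues to an eigenvalue $E_s(x,\eta)$ with projector $\Pi(x,\eta)$. Both are analytic in $x$, $\eta$ and the parameters. Moreover $E_s(x,0)=\epsilon_s(x)$ and $\|(1-\Pi)|s\rangle\|=O(|\xi|+\eta)$.

Now take $\psi=s$. The operators $e^{-iHt}$ and $e^{-iN\tau E_s}$ agree on the range of $\Pi$. Their actions on $v_K$ therefore differ by at most

$$
2\|(1-\Pi)v_K\|\le2\big\|v_K-w_K|s\rangle\big\|+w_K\,O(|\xi|+\eta).
$$

Setting $E_s=0$ outside the window and summing squares over $K$, we obtain

$$
\big\|\big(e^{-iHt}-e^{-iN\tau E_s(K/N,\,1/N)}\big)|s\rangle|\Phi\rangle\big\|=O(N^{-1/2})\quad\text{uniformly in }t. \tag{8}
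$$

Finally, $K-Np=\nu+Z$, so Taylor's theorem gives, inside the window,

$$
NE_s(x,\eta)=NE_s(p,\eta)+\epsilon_s'(\nu+Z)+\frac{\epsilon_s''\nu^2}{2N}+O\big(|\xi|+\eta+N|\xi|^3\big).
$$

All these operators commute, and the remainder has norm $O(N^{-1/2})$ on $|s\rangle|\Phi\rangle$. This proves (4), with $\theta_s=N\tau E_s(p,1/N)$. ∎

The overlaps between the bus states are values of

$$
\Gamma(\alpha,\beta)=\sum_nP_n\,e^{-i\alpha\nu-i\beta\nu^2/(2Nu)} .
$$

Let $F_n=P_ne^{-i\beta\nu^2/(2Nu)}$. Summation by parts gives $|1-e^{-i\alpha}|\,|\Gamma|\le\sum_n|F_n-F_{n-1}|$. By (5) and the Cauchy-Schwarz inequality, the right side is at most $2/\sqrt{Nu}+|\beta|(\sqrt{Nu}+\frac12)/(Nu)$. Hence, for $Nu\ge1$,

$$
|\Gamma(\alpha,\beta)|\le\frac{1+|\beta|}{\sqrt{Nu}\,|\sin(\alpha/2)|}. \tag{9}
$$

Suppose instead that $\alpha=2\pi k+a_N/\sqrt{Nu}$, with $k$ an integer, $a_N\to a$ and $\beta_N\to\beta$. With $z$ a standard normal variable, the central limit theorem gives

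$$
e^{-2\pi ikNp}\,\Gamma(\alpha,\beta_N)\to\big\langle e^{-iaz-i\beta z^2/2}\big\rangle=\frac{e^{-a^2/[2(1+i\beta)]}}{\sqrt{1+i\beta}} . \tag{10}
$$

## III. COLLAPSE AND REVIVAL OF ENTANGLEMENT

Until Sec. VI we assume $c\neq0$, which excludes only the equator of the spin's Bloch sphere. We consider initial qubit states

$$
|\psi\rangle=a_+|s\rangle+a_-|{-s}\rangle . \tag{11}
$$

When $|a_+|=|a_-|$ these are Bell or GHZ states in a local basis. We write $\rho(t)$ for the reduced state of the qubits. For two qubits, $C$ denotes the concurrence [16], whose square is the tangle.

**Result 2.** *Let $s$ be simple with $A_s\ne0$, and define*

$$
t_1=\frac{2\pi\sqrt{Nu}}{|cA_s|},\qquad \chi=\frac{D_s}{cA_s}. \tag{12}
$$

*(i) For $t=O(\sqrt N)$, the state $\rho(t)$ is within trace distance $O(1/\ell)$ of a fully separable state, where $\ell$ is the distance from $t$ to the nearest multiple of $t_1$.*

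*(ii) If $t-kt_1\to t'$ for a fixed integer $k\geq0$, then up to single-qubit unitaries $\rho(t)$ converges to*

$$
|a_+|^2|s\rangle\langle s|+|a_-|^2|{-s}\rangle\langle -s|+\gamma\,|a_+a_-|\big(|s\rangle\langle -s|+|{-s}\rangle\langle s|\big),
$$

*where*

$$
\gamma=\frac{1}{(1+\pi^2k^2\chi^2)^{1/4}}\exp\Big[-\frac{c^2A_s^2\,t'^2}{2(1+\pi^2k^2\chi^2)}\Big]. \tag{13}
$$

*For two qubits, $C(t)\to\gamma\,C(0)$.*

*Proof.* Apply Result 1 to $s$ and $-s$. The states $|{\pm s}(\tau)\rangle$ are product states. The coherence between them is multiplied by

$$
\langle\Phi_{-s}|\Phi_s\rangle=\Gamma(\alpha,\beta),\qquad \alpha=2\tau\epsilon_s',\quad\beta=2\tau u\epsilon_s'' .
$$

By (3), $|\alpha|=2\pi t/t_1$ and $|\beta|=\pi|\chi|t/t_1$. Since $|\sin(\alpha/2)|\ge2\ell/t_1$, Eq. (9) gives $|\Gamma|=O(1/\ell)$. The error $O(N^{-1/2})$ from Result 1 is also $O(1/\ell)$, which proves (i).

In case (ii), Eq. (10) applies with $a=cA_st'$ and gives $|\Gamma|\to\gamma$. The rotations acting on the two qubit branches tend to $e^{\mp i\pi kZ}$, and these agree up to a sign. The remaining relative phase is removed by a phase gate on qubit 1 in the basis $|\pm_1\rangle$. For two qubits the limiting state has concurrence $2|a_+a_-|\gamma$ [16], and $C$ is continuous. ∎

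Consider now the resonant system of Ref. [7]. Here $|\pm\rangle=(|e\rangle\pm|g\rangle)/\sqrt2$. The basin of attraction consists of the states (11) with $s=(+,+)$, and it contains $(|ee\rangle+|gg\rangle)/\sqrt2$. This string is simple for all couplings, and $A_s=D_s=\lambda_1+\lambda_2$. The revival peaks therefore satisfy

$$
C(kt_1)\to C(0)\,\big(1+\pi^2k^2/c^2\big)^{-1/4}\le(1+\pi^2)^{-1/4}<0.551\qquad(k\ge1). \tag{14}
$$

For the field, $c=1$ and we recover the factor of Ref. [2]. The composite spin always does worse. At the value $p=1/7$ used in Ref. [7], the limiting first peak has concurrence $0.47$ and tangle $0.22$.

Increasing $N$ thus does not complete this revival. No fixed detuning completes it either, because $D_s>0$ whenever all the signs are positive.

## IV. QUBITS-COMPOSITE SPIN SYSTEM WITH COMPENSATING DETUNING

With mixed signs, $D_s$ can vanish while $A_s$ does not. The branches then rotate without spreading.

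Order the couplings as $\lambda_1\ge\dots\ge\lambda_M$, and let $\Lambda=\lambda_1+\dots+\lambda_{M-1}$. We assume $\Lambda>\lambda_M$. This always holds for $M\ge3$, and for $M=2$ it says that the couplings are mismatched.

**Result 3.** *Let $y\in(0,1)$ be the unique solution of*

$$
(1-c^2)\,y+c^2y^3=\lambda_M/\Lambda , \tag{15}
$$

*and choose the qubit frequencies*

$$
\Omega_M=\omega,\qquad \Omega_i=\omega+2\lambda_i\sqrt{Nu\,(y^{-2}-1)}\quad(i<M). \tag{16}
$$

*Take any state (11) with $s=(+,\dots,+,-)$. Its entanglement collapses as in Result 2(i), with period*

$$
t_1=\frac{2\pi\sqrt{Nu}}{|c|^3\Lambda\,y(1-y^2)} .
$$

*For all large $N$ and every integer $k\ge1$ there is a product $V_k$ of single-qubit unitaries, independent of $a_\pm$, such that*

$$
\Big\|\,e^{-iHkt_1}|\psi\rangle|\Phi\rangle-V_k|\psi\rangle\otimes(-1)^{k\hat n}|\Phi\rangle\Big\|\le\frac{Lk}{\sqrt N}, \tag{17}
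$$

*where $L$ is independent of $N$, $k$ and $a_\pm$. The qubits therefore have fidelity at least $1-L^2k^2/N$ with $V_k|\psi\rangle$. For two qubits with $|a_+|=|a_-|$,*

$$
C(kt_1)\ge1-2L^2k^2/N . \tag{18}
$$

*Proof.* The frequencies (16) give $y_M=1$ and $y_i=y$ for $i<M$. Hence

$$
D_s=\Lambda f(y)-\lambda_M=0,\qquad A_s=\Lambda\,[y-f(y)]=c^2\Lambda\,y(1-y^2)>0 .
$$

To see that $s$ is simple, note that $R_i(p)=\lambda_i\sqrt u/y>R_M(p)$ for every $i<M$. Flipping only the last sign therefore raises the energy, and every other change of signs lowers it.

We can now apply Result 1, with $\epsilon_{\pm s}''=0$. At $t=kt_1$ we have $\tau\epsilon_s'=-\tau\epsilon_{-s}'\in\{\pi k,-\pi k\}$. Both bus states then equal $(-1)^{k\hat n}|\Phi\rangle$ up to phases. Both qubit branches are rotated by $e^{-i\pi kZ}$ up to a sign. Absorbing the phases in a gate on qubit 1 gives (17).

Projecting (17) onto the qubit states orthogonal to $V_k|\psi\rangle$ gives the fidelity bound. A two-qubit state that has fidelity $F$ with a maximally entangled state satisfies $C\ge2F-1$ [17], which gives (18). ∎

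Since $\beta=0$ at all times, Eq. (9) also shows that the collapse recurs in every cycle. Complete collapse and perfect revival thus alternate for any number $o(\sqrt N)$ of periods, and each period is of order $\sqrt N$, as on resonance.

Two examples are easily checked by hand.

- For the spin with $p=1/7$ and $\lambda_2/\lambda_1=32/49$, Eq. (15) gives $y=4/5$. The required detuning is $\Omega_1-\omega=\frac32\lambda_1\sqrt{Nu}$.
- For the field, $y=(\lambda_2/\lambda_1)^{1/3}$. If $\lambda_1=2\sqrt2\,\lambda_2$, then $\Omega_1-\omega=2\lambda_1\sqrt{\bar n}$ and $t_1=2\pi\sqrt{\bar n}/\lambda_2$.

An approximate attractor survives. At $t_1/2$ the two bus states are coherent states of opposite phase, and the two qubit branches have overlap of modulus $\prod_i|\langle-_i|\sigma^z_i|+_i\rangle|=y^{M-1}$. For two qubits the linear entropy then tends to $2|a_+a_-|^2(1-y^2)$. This is at most $(\lambda_1-\lambda_2)/\lambda_1$, because $y\ge\lambda_2/\lambda_1$. With a small mismatch, the qubit state is therefore swapped almost entirely into a cat state of the bus and later recovered. The price is a period proportional to $1/(\lambda_1-\lambda_2)$.

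We next show that the cancellation is necessary, whatever the initial state.

**Result 4.** *Let $M=2$ and let $|\psi\rangle$ be any fixed pure state. Suppose that $C(t_N)\to1$ along times with $t_N/\sqrt N\to\tau\in(0,\infty)$.*

*(a) If $R_1(p)\ne R_2(p)$, then $\lambda_1f(y_1)=\lambda_2f(y_2)$, and $|\psi\rangle$ is an equal-weight superposition of $|{+-}\rangle$ and $|{-+}\rangle$. In particular, the couplings differ and at least one qubit is detuned. Conversely, these conditions give a perfect revival.*

*(b) If $R_1(p)=R_2(p)$ and $\lambda_1=\lambda_2$, then $|\psi\rangle$ lies in the span of $|{+-}\rangle$ and $|{-+}\rangle$. The qubits then remain asymptotically pure at all times $O(\sqrt N)$, so they never become entangled with the bus.*

*Proof.* In case (a) all four strings are simple, and Result 1 writes the state as a sum of four branches.

In case (b) the strings $(+,+)$ and $(-,-)$ are simple, while the other two eigenvalues of $h(x,0)$ vanish for all $x$. If $\Pi$ is their joint spectral projector, then $h\Pi=\eta\,G(x,\eta)$ with $G$ analytic and Hermitian. On the range of $\Pi$,

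$$
e^{-iHt}=e^{-i\tau G(x,\eta)}=e^{-i\tau G(p,0)}+O\big(\tau(|\xi|+\eta)\big).
$$

We use (6) for the initial and the final qubit vectors. It shows that a state $|\psi_0\rangle$ in the span of $|{+-}\rangle$ and $|{-+}\rangle$ evolves to $e^{-i\tau G(p,0)}|\psi_0\rangle|\Phi\rangle+O((1+\tau)/\sqrt N)$. This is a single branch with $\epsilon'=\epsilon''=0$, and it accounts for the last sentence of (b).

In either case the state is $\sum_j|q_j\rangle|\Phi_j\rangle+o(1)$, where the qubit vectors $q_j$ include the amplitudes. For each pair of branches, reduce $\tau_N(\epsilon_j'-\epsilon_l')$ modulo $2\pi$ to $(-\pi,\pi]$ and multiply by $\sqrt{Nu}$. Pass to a subsequence on which each of these numbers either converges or diverges in modulus. Convergence is an equivalence relation on the branches.

By (9), bus states in different classes become orthogonal. By (10), those within a class have, up to phases, the limiting Gram matrix of the functions

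$$
\phi_j(z)=e^{-ia_jz-i\beta_jz^2/2},\qquad\beta_j=\tau u\epsilon_j'',
$$

in the $L^2$ space of the standard Gaussian measure, for some real $a_j$. Absorb the phases in the $q_j$ and pass to a further subsequence on which these converge. Then $\rho$ tends to the reduced state $\rho_\infty$ of $\sum_jq_j\otimes\phi_j$, with different classes placed in orthogonal copies of $L^2$.

Functions with distinct pairs $(a_j,\beta_j)$ are linearly independent, since they are entire and grow at distinct rates along $z=re^{i\pi/4}$. Suppose that $\beta_j$ differs from all the other $\beta_l$. Then some vector is orthogonal to every other $\phi_l$ but not to $\phi_j$, so $q_j$ lies in the support of $\rho_\infty$. But $\rho_\infty$ has concurrence 1, so it is pure and entangled. If $q_j$ is a product vector, it must vanish.

We have $D_{++}=-D_{--}>|D_{+-}|$. The amplitudes of $|{++}\rangle$ and $|{--}\rangle$ therefore vanish, which proves (b).

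In case (a), if $D_{+-}\ne0$ then all four $\beta_j$ differ and all amplitudes vanish, which is impossible. Hence $\lambda_1f(y_1)=\lambda_2f(y_2)$. If either $\lambda_1=\lambda_2$ or $y_1=y_2$, this equation forces both, and then $R_1(p)=R_2(p)$. So neither holds. Since $f(y)/y$ is strictly increasing, $A_{+-}\neq0$. Result 2 now gives the equal weights and the converse. ∎

The two cases include every resonant system and every system with equal couplings. They omit only the accidental crossing $R_1(p)=R_2(p)$ with $\lambda_1\neq\lambda_2$.

## V. QUBITS-COMPOSITE SPIN SYSTEM WITH DECOHERENCE EFFECTS

We first consider a fixed fabrication error. Suppose that in Result 3 the resonant qubit has coupling $\lambda_M+\delta$, with $\delta$ small. The states $|{\pm s}\rangle$ are unchanged, while $A_s\to A_s-\delta$ and $D_s\to-\delta$. At the device's own revival times, Result 2 gives

$$
\gamma=\Big[1+\frac{\pi^2k^2\delta^2}{c^2(A_s-\delta)^2}\Big]^{-1/4}.
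$$

The loss is of second order in $\delta$. In the field example above $A_s=\lambda_2$, and a 10% error in $\lambda_2$ leaves a limiting first peak of at least $(1+\pi^2/81)^{-1/4}>0.97$.

Errors that change from run to run are more damaging. As in Ref. [7], we average the density matrix over a Gaussian distribution of $\delta$ with zero mean and width $\Delta$.

**Result 5.** *In the setting of Result 2, let $M=2$, let qubit 2 be resonant, and replace $\lambda_2$ by $\lambda_2+\delta$. Let $\bar\rho$ be the averaged state at the nominal time $kt_1$, with $k\ge1$. If $N\Delta\to w<\infty$, then*

$$
C(\bar\rho)\to\frac{C(0)}{(1+\pi^2k^2\chi^2)^{1/4}}\exp\Big[-\frac{8\pi^2k^2u^2w^2}{c^2A_s^2}\Big].
$$

*If instead $\Delta>0$ is fixed, then $C(\bar\rho)\to0$.*

*Proof.* For $\delta=O(1/N)$, the changes in $\sqrt N\alpha$, in $\beta$ and in the qubit rotations all tend to zero. The energy $E_s(p,1/N)$ changes by $s_2\sqrt u\,\delta+O(\delta/N)$. Hence $\theta_s-\theta_{-s}$ changes by $2s_2N\tau\sqrt u\,\delta+o(1)$. By dominated convergence, averaging multiplies the coherence by $e^{-2\tau^2uw^2}$, where $\tau=2\pi k\sqrt u/|cA_s|$.

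For fixed $\Delta$, the proof of Result 1 applies with $R_2(x)=(\lambda_2+\delta)\sqrt{u(x)}$ of either sign. For all but countably many $\delta$, the string $s$ is simple and $\alpha\notin2\pi\mathbb Z$. By (9), the concurrence tends to zero for each such $\delta$. Convexity of $C$ and dominated convergence complete the proof. ∎

For the resonant state of Ref. [7], the outcome depends on what is held fixed. If one coupling fluctuates, Result 5 applies. If instead $\lambda_{1,2}=\lambda\pm\delta/2$, first-order perturbation theory in (7) gives

$$
E_{++}(p,\eta)=2\lambda\big[\sqrt u+\eta/(4\sqrt u)\big]+O(\eta^2)\qquad(\delta\ne\pm2\lambda),
$$

and similarly for $E_{--}$ with the opposite sign. The limiting state is then independent of $\delta$, and the peaks (14) survive any fixed $\Delta$.

## VI. QUBITS-COMPOSITE SPIN SYSTEM AT THE EQUATOR

It remains to treat the spin with $p=1/2$, where $c=0$ and the branches do not rotate. For one qubit, Dooley and Spiller found Kerr-type revivals here at times of order $N^{3/2}$ [18]. They noted that their quadratic approximation deteriorates by the revival time. Our cancellation removes the quartic term that it neglects.

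**Result 6.** *Let $p=1/2$ and $\Lambda>\lambda_M$. Choose the frequencies (16) with $y=(\lambda_M/\Lambda)^{1/3}$, and let $s=(+,\dots,+,-)$. At a time $t_*\sim\pi N^{3/2}/[\Lambda y(1-y^2)]$, every state (11) returns, up to single-qubit unitaries, with fidelity $1-O(1/N)$.*

*Proof.* The string $s$ is simple, as before. Write $E_s(\frac12+\xi,\eta)=\sum_lb_l(\eta)\xi^l$. Since

$$
R_i(\tfrac12+\xi)=R_i(\tfrac12)-\lambda_iy_i\xi^2-\lambda_iy_i^3\xi^4+O(\xi^6)
$$

is even in $\xi$, the odd coefficients $b_l(0)$ vanish. Also $b_4(0)=\lambda_M-\Lambda y^3=0$ and $b_2(0)=-A_s=-\Lambda y(1-y^2)$.

Conjugation by $\prod_i\sigma_i^y$ maps $h(x,\eta)$ to $-h(1-x,\eta)$, so $E_{-s}(x,\eta)=-E_s(1-x,\eta)$. Put $m=K-N/2$ and choose $\tau=\pi N/|b_2(1/N)|$. Then

$$
N\tau E_{\pm s}=\pm N\tau b_0+\tau b_1m\mp\pi m^2+O\big(N|\xi|^3+N^2\xi^6\big).
$$

The remainder has norm $O(N^{-1/2})$ on the initial state. If $m$ takes integer values, $e^{\pm i\pi m^2}=e^{-i\pi m}$. If it takes half-integer values, $e^{\pm i\pi m^2}$ is constant.

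By (8), which holds at all times, the two branches therefore undergo the same rotation $e^{-i\vartheta K}$ for some angle $\vartheta$, up to constant phases and an error $O(N^{-1/2})$. This rotation is a product of operations on the bus and on the individual qubits. The claim follows as in Result 3. ∎

The entanglement does collapse beforehand. At fixed $\tau$, Result 1 and Eq. (10) give a coherence factor $(1+A_s^2\tau^2)^{-1/4}$, which tends to zero as $\tau$ grows.

## VII. CONCLUSIONS

For the resonant states studied previously, the revival of entanglement stays incomplete however large the bus is. A coupling mismatch, combined with the detuning (16), removes this limit. A suitably aligned Bell state then collapses and returns with an error of order $1/N$, using only a coherent state and a time-independent Hamiltonian. For two qubits away from the equator, both the mismatch and the detuning are necessary in the sense of Result 4. For three or more qubits, GHZ states revive with arbitrary couplings. Fixed coupling errors cost little, whereas run-to-run fluctuations of a single coupling must be of order $1/N$ or smaller.

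These results are asymptotic. We have not evaluated the constant $L$, and we do not claim that it is uniform as the mismatch vanishes or as the spin approaches a pole or the equator. The revival heights at the sizes $N=25$ and $N=150$ of Ref. [7] remain to be determined, as does the effect of dissipation.
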